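\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Integrality of Long--Moody representations]
{Integrality of Long--Moody representations of braid groups}
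\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The representations of braid groups produced from one dimensional ones by
iterating the Long--Moody construction are studied. Tensor products,
induction, restriction, subquotients and middle convolution are allowed at
every stage. It is shown that in any such representation, every eigenvalue
of every braid is integral over the ring generated by the eigenvalues of one
Artin generator and their inverses. This is applied to a question of Birman
and Brendle, with a negative answer: for every $n\ge3$, uncountably many
irreducible unitary representations of the braid group $B_n$ cannot be
produced in this way.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In 1994, Long \cite{Lo} described a procedure, found together with Moody,
which turns a representation of the braid group $B_{n+1}$ into a more
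complicated representation of $B_n$. Applied to one dimensional
representations it yields the Burau and Gassner representations, and by
iteration one reaches the homological representations of Lawrence. Long also
showed that for suitable parameters it carries invariant Hermitian forms to
invariant Hermitian forms. This led Birman and Brendle \cite{BB} to ask
whether all finite dimensional unitary representations of $B_n$ arise from a
construction of this kind.

The procedure has since been extended considerably. Bigelow and Tian
\cite{BT} adapted it to subgroups of braid groups. Hiroe and Negami
\cite{HN} combined it with the middle convolution of Katz \cite{K, DR},
which Haraoka \cite{H} had developed for configuration spaces. The signature
of the resulting Hermitian form was recently computed for definite input by
Negami \cite{N}. These works enlarge the supply of examples. We know of no
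earlier result showing that some unitary representation is out of reach.

A count of parameters does not decide the question. Every step of the
iteration may introduce new parameters, and at special values of them a very
large representation may have a small composition factor. One needs to bound
the way in which such a factor can vary, independently of the number of
steps.

We obtain such a bound for a class of representations which is closed under
the Long--Moody construction, middle convolution and the usual operations of
representation theory (Definition \ref{class}). We show that in a
representation of $B_n$ from this class, all eigenvalues of all braids are
integral over the ring generated by the eigenvalues of $\sigma_1^{\pm1}$.
Hence only countably many irreducible members of the class have given
eigenvalues of $\sigma_1$. These results are Theorem \ref{main} and
Corollary \ref{countable}.

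We then answer the question of Birman and Brendle in the negative for every
$n\ge3$ (Theorem \ref{counter}). For $n=3,4$ there is a counterexample of
dimension $6$ with entries in $\Q(\sqrt{-1})$. For $B_3$, the failure is
typical in every dimension $d\ge6$, in the sense of Theorem \ref{generic}.
The question was posed informally, and what we disprove is its precise form
given in Statement \ref{BBquestion}.

Let us briefly describe the method. The absolute Galois group of $\Q$ acts
on profinite braid groups, and it acts on the parameters of the construction
through the cyclotomic character. This allows us to deform any composition
factor to one whose parameters are roots of unity. There a variation of the
parameters has weight $2$, while a deformation which preserves the local
monodromy has weight $1$. That arithmetic symmetry forces special loci to be
torsion translates of subtori is an idea of Simpson \cite{Si}, developed by
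Budur and Wang \cite{BW} and by Esnault and Kerz \cite{EK}. Weights on
deformation spaces were used by Litt \cite{Li} to prove finiteness theorems.
Integrality is known for cohomologically rigid local systems with finite
determinant and quasi-unipotent local monodromy \cite{K, EG}, but our
representations need not be rigid.

In Section \ref{setup} we define the class of representations and state the
problem. In Section \ref{integrality} we prove the integrality theorem. One
lemma (Lemma \ref{key}) is assumed there and established in Section
\ref{proof-key}. The applications to unitary representations are in Section
\ref{unitary}.

\section{Long--Moody representations of braid groups}\label{setup}

\subsection{The Long--Moody construction}
Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of $B_n$. The pure
braid group $P_n$ is generated by the elements
\[
A_{ij}=\sigma_{j-1}\cdots\sigma_{i+1}\,\sigma_i^2\,
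\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1},\qquad 1\le i<j\le n,
\]
which represent the $P_n$-conjugacy classes contained in the
$B_n$-conjugacy class of $\sigma_1^2$. Let $B_{n,1}\subset B_{n+1}$ consist
of the braids whose permutations fix $n+1$. Denote by
\[
\iota:B_n\longrightarrow B_{n+1},\qquad \pi:B_{n,1}\longrightarrow B_n
\]
the maps which add and forget the last strand. Then $F_n=\ker\pi$ is free of
rank $n$, and $B_{n,1}=F_n\rtimes B_n$.

Let $\Gamma\subset B_{n,1}$ have finite index, and let $V$ be a
$\Gamma$-module. The group $F=\Gamma\cap F_n$ is free of finite rank and
normal in $\Gamma$. We make the space of cocycles
\begin{equation}\label{LM}
Z(V)=\{c:F\to V\mid c(xy)=c(x)+x\,c(y)\}
\end{equation}
into a $\Gamma$-module by $(gc)(x)=g\,c(g^{-1}xg)$. A cocycle may be
prescribed freely on a basis of $F$. Thus $Z$ is an exact functor, and it
commutes with change of the ring of coefficients.

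For $\Gamma=B_{n,1}$, the $B_n$-module $\iota^*Z(V)\cong V^{\oplus n}$ is
the Long--Moody construction applied to $V$. The version defined by tensoring
with the augmentation ideal of $F_n$, as in \cite{BT}, is the dual of
$\iota^*Z(V^*)$.

\subsection{Long--Moody representations}
We consider finite dimensional complex representations of finite index
subgroups $\Gamma\subset B_n$, for all $n$ at once.

\begin{definition}\label{class}
The \emph{Long--Moody representations} form the smallest class which
contains the one dimensional representations of all the groups $P_n$, and is
closed under
\begin{enumerate}
\item subquotients, extensions, tensor products and duals;
\item restriction and induction between finite index subgroups of $B_n$;
\item pull-back from $\Gamma$ to $\iota^{-1}(\Gamma)$ and to
$\pi^{-1}(\Gamma)$;
\item the functor $Z$.
\end{enumerate}
\end{definition}

No unitarity or genericity is required of the parameters. By (1) and (2), the
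class contains all representations with finite image and all one dimensional
representations of $B_n$ and $B_{n,1}$. It is also stable under conjugation
by braids, so any strand may play the role of the last one. It is stable
under $V\mapsto H^1(F,V)$, since this is a quotient of $Z(V)$. The middle
convolution is formed by pulling back along a map which forgets a strand,
tensoring with a character, and taking a subquotient of such a cohomology
group. So the class is stable under this operation as well.

\begin{remark}
Some restriction on the initial representations is needed for the question
to have content. Indeed, every $B_n$-module $W$ is a submodule of
$\iota^*Z(\pi^*W)$.
\end{remark}

\subsection{The problem to be settled}
We give the question of Birman and Brendle the following precise form.

\begin{statement}\label{BBquestion}
Every finite dimensional unitary representation of $B_n$ is a Long--Moody
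representation.
\end{statement}

We shall disprove it for all $n\ge3$, using positive definite forms, by
establishing the next statement.

\begin{statement}\label{int}
Let $V$ be a Long--Moody representation of $B_n$, where $n\ge2$, and let
$\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\sigma_1$ on $V$. Then
every eigenvalue on $V$ of every element of $B_n$ is integral over
$\Z[\lambda_1^{\pm1},\dots,\lambda_d^{\pm1}]$.
\end{statement}

\section{Integrality of Long--Moody representations}\label{integrality}

\subsection{Galois action on braid groups}
Let $G=\operatorname{Gal}(\Qb/\Q)$, where $\Qb\subset\C$. Let
$\chi:G\to\wh\Z^\times$ be the cyclotomic character and $\chi_\ell$ its
$\ell$-adic component. A hat denotes profinite completion. Let $X_n$ be the
variety over $\Q$ of $n$ distinct ordered points on the affine line. The
geometric fundamental groups of $X_n$ and $X_n/S_n$ are $\wh P_n$ and
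$\wh B_n$. We need the following known result.

\begin{theorem}[\cite{Dr, IM}]\label{IM}
The homotopy exact sequence of $X_n/S_n$ has a splitting for which the
resulting continuous action $\gamma\mapsto\varphi_\gamma$ of $G$ on
$\wh B_n$ is given by
\[
\varphi_\gamma(\sigma_1)=\sigma_1^{\chi(\gamma)},\qquad
\varphi_\gamma(\sigma_i)=f_\gamma(y_i,\sigma_i^2)^{-1}\,
\sigma_i^{\chi(\gamma)}\,f_\gamma(y_i,\sigma_i^2)\quad(i\ge2).
\]
Here $y_i=\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}$, and
$f_\gamma$ is a profinite word in two letters which does not depend on $n$.
\end{theorem}

On an open subgroup of $G$ the splitting takes values in $\pi_1(X_n)$. For
$\gamma$ in this subgroup, $\varphi_\gamma$ therefore represents the natural
outer action of $\gamma$ on $\wh P_n$.

\begin{lemma}\label{phi}
For every $\gamma\in G$,
\begin{enumerate}
\item $\varphi_\gamma$ preserves $\wh P_n$ and induces the identity on
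$S_n$;
\item $\varphi_\gamma(A_{ij})$ is conjugate in $\wh P_n$ to
$A_{ij}^{\chi(\gamma)}$;
\item $\varphi_\gamma$ commutes with the completions of $\iota$ and $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\chi(\gamma)$ is odd and $f_\gamma(y_i,\sigma_i^2)$
is pure. If $A_{ij}=b\sigma_1^2b^{-1}$, then $\varphi_\gamma(A_{ij})$ is the
conjugate of $A_{ij}^{\chi(\gamma)}$ by $\varphi_\gamma(b)b^{-1}$, which is
pure by (1). This gives (2). Part (3) is clear for $\iota$. For $\pi$, note
that $B_{n,1}$ is generated by $B_n$ and $\sigma_n^2$, and that $\pi$ kills
both $\sigma_n^2$ and, by (2), $\varphi_\gamma(\sigma_n^2)$.
\end{proof}

\subsection{Cyclotomic families}
Let $\Lambda$ be a free abelian group of finite rank, and let $T$ be the
split torus with character group $\Lambda$. A \emph{family} on a finite index
subgroup $\Gamma\subset B_n$ is a homomorphism
$U:\Gamma\to\GL_N(\Z[\Lambda])$. We write $U_t$ for its specialisation at a
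point $t$ of $T$.

Let $\Zb_\ell$ be the ring of integers of $\Qb_\ell$. A point
$t\in T(\Zb_\ell)$ has its coordinates in the units of a finite extension of
$\Z_\ell$. Hence $U_t$ extends continuously to $\wh\Gamma$, and $t^a$ is
defined for all $a\in\wh\Z$.

\begin{definition}
The family $U$ is \emph{cyclotomic} if there is an open subgroup
$G_U\subset G$ preserving $\wh\Gamma$ such that
\begin{equation}\label{cyc}
\tr U_t(\varphi_\gamma(g))=\tr U_{t^{\chi(\gamma)}}(g)
\end{equation}
for all primes $\ell$ and all $t\in T(\Zb_\ell)$, $\gamma\in G_U$ and
$g\in\wh\Gamma$.
\end{definition}

Equivalently, $U_t\circ\varphi_\gamma$ and $U_{t^{\chi(\gamma)}}$ have the
same composition factors with the same multiplicities.

\begin{lemma}\label{family}
For every Long--Moody representation $V$ of $\Gamma$, there are a cyclotomic
family $U$ on $\Gamma$ and a point $t_0\in T(\C)$ such that every
composition factor of $V$ is a composition factor of $U_{t_0}$.
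\end{lemma}
\begin{proof}
For a character of $P_n$, take for $\Lambda$ the abelianisation of $P_n$ and
for $U$ the tautological character. It is cyclotomic by Lemma \ref{phi}(2).

We check that the property is preserved by the operations of Definition
\ref{class}. For subquotients there is nothing to do. For extensions and
tensor products, use $U\oplus U'$ and $U\otimes U'$ over
$\Z[\Lambda\oplus\Lambda']$. Each remaining operation is an exact functor
$\Phi$ which can be applied to families and commutes with specialisation.
So the composition factors of $\Phi(V)$ occur in $\Phi(U)_{t_0}$.

To see that $\Phi(U)$ is cyclotomic, shrink $G_U$ so that it preserves the
completions of the groups involved. By exactness it suffices to show that
\begin{equation}\label{commute}
\Phi(W)\circ\varphi_\gamma\cong\Phi(W\circ\varphi_\gamma)
\end{equation}
for continuous $\ell$-adic representations $W$. This is clear for duals,
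restriction and induction, and follows from Lemma \ref{phi}(3) for
pull-backs.

Now let $\Phi=Z$. As $F_n$ is finitely generated, we have
$\wh B_{n,1}=\wh F_n\rtimes\wh B_n$. Thus $\wh F=\wh\Gamma\cap\wh F_n$, and
this group is stable under $\varphi_\gamma$ by Lemma \ref{phi}(3). A cocycle
$F\to W$ takes values in an invariant lattice, so it extends continuously to
$\wh F$. Hence $Z(W)$ is the space of continuous cocycles on $\wh F$, on
which $\wh\Gamma$ acts by the formula following \eqref{LM}. The map
$c\mapsto c\circ\varphi_\gamma$ gives \eqref{commute}.
\end{proof}

\subsection{Torsion cosets}
A \emph{torsion coset} in $T$ is a translate of a subtorus by a point of
finite order. It is defined over $\Qb$, and its points of finite order are
Zariski dense.

For a representation $W$ of $P_n$ over a field of characteristic zero, let
$r(W)$ be the rank of the bilinear form $(g,h)\mapsto\tr W(gh)$ on the group
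algebra. Over an algebraically closed field, the density theorem gives
\begin{equation}\label{rank}
r(W)=\sum_L(\dim L)^2,
\end{equation}
where $L$ runs over the \emph{distinct} composition factors of $W$.

\begin{lemma}\label{coset}
Let $U$ be a cyclotomic family on $P_n$, and let $t_0\in T(\C)$. After
adjoining to $T$ and $t_0$ some coordinates on which $U$ does not depend, we
can find a torsion coset $C$ containing $t_0$ whose generic point $\eta$ has
the following properties:
\begin{enumerate}
\item $r(U_\eta)\le r(U_{t_0})$;
\item every eigenvalue of every $U_\eta(A_{ij})$ is the restriction to $C$
of an element of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each pair $i<j$ adjoin $N$ coordinates, and let their values at $t_0$ be
the eigenvalues of $U_{t_0}(A_{ij})$. The family remains cyclotomic. Let
$Y\subset T$ consist of the points $t$ such that $r(U_t)\le r(U_{t_0})$ and
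the new coordinates of $t$ are the eigenvalues of the $U_t(A_{ij})$, counted
with multiplicity. This is a closed subset defined over $\Q$, and it
contains $t_0$.

If $t\in Y\cap T(\Zb_\ell)$ and $\gamma\in G_U$, then
$t^{\chi(\gamma)}\in Y$. Indeed, the first condition is preserved by
\eqref{cyc} and \eqref{rank}, and the second by \eqref{cyc} and Lemma
\ref{phi}(2).

By Cassels' embedding theorem \cite{C}, the field generated by the
coordinates of $t_0$ embeds in $\Q_\ell$, for some odd $\ell$, in such a way
that these coordinates become units. The group $\chi(G_U)$ is open in
$\wh\Z^\times$. So for some $e\ge1$ it contains every element whose
$\ell$-component lies in $1+\ell^e\Z_\ell$ and whose other components are
$1$. Putting $M=(\ell-1)\ell^e$, we obtain
\[
t_0^{1+Mk}\in Y\qquad\text{for all }k\in\Z .
\]
Let $S$ be the Zariski closure of the group generated by $t_0$. The closure
of the group generated by $t_0^M$ contains the identity component $S^\circ$,
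so $Y$ contains $C=t_0S^\circ$. Being a component of a closed subgroup of
$T$, the set $C$ is a torsion coset.
\end{proof}

\subsection{Proof of Statement \ref{int}}
We first treat pure braid groups.

\begin{theorem}\label{pure}
Let $W$ be an irreducible Long--Moody representation of $P_n$. Then every
eigenvalue on $W$ of every element of $P_n$ is integral over the ring
generated by the eigenvalues of the operators $W(A_{ij})^{\pm1}$.
\end{theorem}
\begin{proof}
By Lemma \ref{family}, $W$ is a composition factor of $U_{t_0}$ for a
cyclotomic family $U$. Choose $C$ as in Lemma \ref{coset}, and let $K$ be an
algebraic closure of $\Qb(C)$. Let $\rho_1,\dots,\rho_s$ be the distinct
composition factors of $U_\eta$ over $K$, with dimensions $d_a$ and
multiplicities $m_a$.

Evaluation at $t_0$ extends to a homomorphism $\cO\to\C$, where $\cO$ is a
valuation ring of $K$ containing $\Qb[C]$. Intersect a composition series of
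$K^N$ with $\cO^N$. Finitely generated torsion free $\cO$-modules are free,
so we obtain a filtration by direct summands. Reducing its quotients gives
complex representations $\bar\rho_a$ of dimension $d_a$, whose composition
factors together are those of $U_{t_0}$. By \eqref{rank},
\[
r(U_{t_0})\le\sum_a d_a^2=r(U_\eta),
\]
and the inequality is strict if some $\bar\rho_a$ is reducible. Lemma
\ref{coset}(1) shows that all the $\bar\rho_a$ are irreducible. We may thus
assume that $W\cong\bar\rho_1$.

Let $R_1\subset K$ be the ring generated by the eigenvalues of the
$\rho_1(A_{ij})^{\pm1}$. We use the following result, to be proved in
Section \ref{proof-key}.

\begin{lemma}\label{key}
For every $g\in P_n$, the element $\tr\rho_1(g)$ is algebraic over the field
of fractions of $R_1$.
\end{lemma}

Write $C=\tau S^\circ$ with $\tau$ of finite order, and let $\Lambda^\circ$
be the character group of $S^\circ$. Translation by $\tau$ identifies
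$\Qb[C]$ with $\Qb[\Lambda^\circ]$, and each element of $\Lambda$ becomes a
root of unity times an element of $\Lambda^\circ$. By Lemma \ref{coset}(2),
the eigenvalues of the $\rho_1(A_{ij})$ are of this form. Let $\Lambda_1$ be
the saturation of the subgroup of $\Lambda^\circ$ generated by the elements
which occur in them. Then $\Lambda_1$ is a direct summand of
$\Lambda^\circ$, and $\Zb[\Lambda_1]$ is an integral extension of $R_1$,
where $\Zb$ is the ring of algebraic integers.

Let $\mu$ be an eigenvalue of $\rho_1(g)$. By Lemma \ref{key} applied to the
powers of $g$, it is algebraic over $\Qb(\Lambda_1)$. Its minimal polynomial
over this field remains irreducible over the purely transcendental extension
$\Qb(\Lambda^\circ)$. On the other hand $\mu$ is an eigenvalue of
$U_\eta(g)$, so it is integral over the integrally closed domain
$\Zb[\Lambda^\circ]$. The coefficients of the minimal polynomial therefore
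lie in
\[
\Zb[\Lambda^\circ]\cap\Qb(\Lambda_1)=\Zb[\Lambda_1].
\]
Hence $\mu$ is integral over $R_1$. Applying $\cO\to\C$ to an equation of
integral dependence proves the theorem.
\end{proof}

\begin{theorem}\label{main}
Statement \ref{int} is true.
\end{theorem}
\begin{proof}
The composition factors of $V|_{P_n}$ are Long--Moody representations, and
the eigenvalues of the $A_{ij}$ on them are among the $\lambda_k^2$. Theorem
\ref{pure} gives the assertion for pure braids. Every braid has a positive
power which is pure.
\end{proof}

\begin{corollary}\label{countable}
Let $\Sigma\subset\C^\times$ be finite. Up to isomorphism, only countably
many semi-simple Long--Moody representations of $B_n$ have all the
eigenvalues of $\sigma_1$ in $\Sigma$. If $\Sigma$ consists of roots of
unity, all eigenvalues of braids in these representations are algebraic
units.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, the characters take values in the algebraic closure
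of $\Q(\Sigma)$, which is countable. By Hilbert's basis theorem, a character
of given degree is determined by its values on a fixed finite set. The last
assertion is Theorem \ref{main} applied to a braid and its inverse.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{proof-key}

\subsection{First order deformations}
Let $\rho$ be a representation of a group. By a \emph{cocycle for $\rho$} we
mean a matrix valued function $c$ such that $g\mapsto(1+\ep c(g))\rho(g)$ is
a representation modulo $\ep^2$. It is a \emph{coboundary} if
$c(g)=m-\rho(g)m\rho(g)^{-1}$ for some matrix $m$. In that case
$\tr(c(g)\rho(g))=0$ for all $g$. We need a converse.

\begin{lemma}\label{trace}
Let $\psi_1,\dots,\psi_s$ be pairwise non-isomorphic irreducible
representations of a group $P$ over an algebraically closed field $E$ of
characteristic zero, and let $c_a$ be a cocycle for $\psi_a$. If
$\sum_a\tr(c_a(g)\psi_a(g))=0$ for all $g\in P$, then every $c_a$ is a
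coboundary.
\end{lemma}
\begin{proof}
The map $\psi=(\psi_a)$ from $E[P]$ to the product $A$ of the corresponding
matrix algebras is surjective. Extend $\delta(g)=(c_a(g)\psi_a(g))_a$
linearly to $E[P]$. Then $\delta(xy)=\delta(x)\psi(y)+\psi(x)\delta(y)$. If
$\psi(x)=0$, then $\tr(\delta(x)\psi(y))=\tr\delta(xy)=0$ for all $y$, whence
$\delta(x)=0$. Thus $\delta$ comes from a derivation of $A$, and all
derivations of $A$ are inner.
\end{proof}

\subsection{Weights}
Let $\psi$ be a continuous absolutely irreducible representation of
$\wh P_n$ over a finite extension of $\Q_\ell$. Suppose that for each
$\gamma$ in an open subgroup $G'\subset G$ there is a matrix $h_\gamma$ with
$\psi(\varphi_\gamma(g))=h_\gamma\psi(g)h_\gamma^{-1}$. For a continuous
cocycle $c$ for $\psi$, put
\[
(\gamma^*c)(g)=h_\gamma^{-1}c(\varphi_\gamma(g))h_\gamma .
\]
This is again a cocycle for $\psi$, independent of the choice of $h_\gamma$.

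\begin{lemma}\label{weight}
Suppose that $\gamma^*c-\chi_\ell(\gamma)c$ is a coboundary for every
$\gamma\in G'$, and that the restriction of $c$ to each cyclic group
$\langle A_{ij}\rangle$ is a coboundary. Then $c$ is a coboundary.
\end{lemma}
\begin{proof}
Let $z$ be the full twist, which is central in $P_n$. The equality
$c(zg)=c(gz)$ shows that $c(z)$ commutes with $\psi$, so it is a scalar. The
function $\tr c$ is a homomorphism vanishing on all $A_{ij}$, hence is zero.
Therefore $c(z)=0$.

Let $L$ be the intersection of $X_n$ with a general affine line defined over
$\Q$, and let $j:L\to{\mathbb P}^1$ be its compactification. By Zariski's
theorem, $\pi_1(L(\C))\to P_n$ is surjective. Loops around the finite
punctures map to conjugates of the $A_{ij}$, and a loop around infinity maps
to $z^{\pm1}$. Suppose that $c$ is not a coboundary. Then its pull-back is a
nonzero class in $H^1(\pi_1(L_{\Qb}),\End\psi)$ which vanishes on the inertia
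groups of all the punctures.

The image of the representation $(1+\ep c)\psi$ has an open pro-$\ell$
subgroup. Choose a prime $p\ne\ell$ which does not divide its index, and
modulo which the punctures remain distinct. Grothendieck's specialisation
theorem \cite[Exp.~XIII]{SGA} identifies the prime-to-$p$ fundamental groups
of $L_{\Qb}$ and $L_{\overline\F_p}$. The identification respects the inertia
groups of the punctures and the outer action of a decomposition group at
$p$. We may therefore regard $\psi$ as a lisse sheaf on $L_{\overline\F_p}$,
and $c$ as a nonzero class in
\[
H=H^1({\mathbb P}^1_{\overline\F_p},\,j_*\End\psi).
\]

Shrink $G'$ so that $\varphi_\gamma$ represents the natural outer action for
$\gamma\in G'$. Choose $\gamma\in G'$ in the decomposition group which
induces $x\mapsto x^q$ on $\overline\F_p$, for some power $q>1$ of $p$. Then
$\chi_\ell(\gamma)=q$. Since $\gamma$ fixes $\psi$, the latter extends to an
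irreducible Weil sheaf on $L_{\F_q}$. After a constant twist, which does not
change $\End\psi$, this is a lisse sheaf with determinant of finite order
\cite[1.3.4, 1.3.14]{De}. Such a sheaf is pure of weight $0$ by
\cite[Th\'eor\`eme VII.6]{La}, and so is $\End\psi$. By
\cite[Th\'eor\`eme 3.2.3]{De}, all eigenvalues of the geometric Frobenius on
$H$ have complex absolute value $q^{1/2}$. But the geometric Frobenius acts
as $\gamma^*$, which has the eigenvalue $q$ on the class of $c$. This is a
contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{key}}
We return to the notation in the proof of Theorem \ref{pure}. Over $K$ we
can write
\begin{equation}\label{jordan}
\rho_1(A_{ij})=k_{ij}J_{ij}k_{ij}^{-1}
\end{equation}
with $J_{ij}$ in Jordan form. Choose a finitely generated
$\Qb[C]$-subalgebra $R\subset K$ over which all the $\rho_a$, $J_{ij}$ and
$k_{ij}^{\pm1}$ are defined. Enlarging $R$, we may assume that
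\begin{equation}\label{onto}
R[P_n]\longrightarrow\prod_a M_{d_a}(R)\quad\text{is surjective.}
\end{equation}

Suppose that $f=\tr\rho_1(g_0)$ is transcendental over the field generated
by $\Qb$ and $R_1$. Then the field of fractions of $R$ has a derivation $D$
which kills $\Qb$ and $R_1$, and satisfies $Df\ne0$. Clearing denominators,
we arrange that $DR\subset R$. The image in $C$ of the open subset
$\{Df\ne0\}$ of $\operatorname{Spec}R$ contains a nonempty open set. So there
is a $\Qb$-point $x$ of $\operatorname{Spec}R$ with $(Df)(x)\ne0$, lying over
a point $t\in C$ of finite order.

Apply the homomorphism
\[
R\longrightarrow\Qb[\ep]/(\ep^2),\qquad b\longmapsto b(x)+\ep\,(Db)(x).
\]
It sends $\rho_a$ to $(1+\ep c_a)\psi_a$, where $c_a$ is a cocycle for a
representation $\psi_a$ over $\Qb$. By \eqref{onto}, the $\psi_a$ are
irreducible and pairwise non-isomorphic, and they are the composition factors
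of $U_t$. Since $DJ_{ij}=0$, equation \eqref{jordan} shows that $c_1$
restricts to a coboundary on each $\langle A_{ij}\rangle$. The homomorphism
sends $\lambda\in\Lambda$ to $\lambda(t)(1+\ep v(\lambda))$ for some additive
map $v:\Lambda\to\Qb$.

Fix a prime $\ell$ and an embedding $\Qb\subset\Qb_\ell$. Let $O$ be the ring
of integers of a finite extension of $\Q_\ell$ over which all these data are
defined. Each $\psi_a$ preserves a lattice, being a subquotient of $U_t$, and
$P_n$ is finitely generated. Hence $\psi_a$ and $c_a$ extend continuously to
$\wh P_n$. The elements $\gamma\in G_U$ with $t^{\chi(\gamma)}=t$ form an
open subgroup, which permutes the isomorphism classes of the $\psi_a$ by
\eqref{cyc}. The kernel $G'$ of this permutation action is closed and of
finite index, so it is open.

Multiplying $D$ by a power of $\ell$, we may assume that
$v(\Lambda)\subset\ell^2O$. Then $t_\ep=t\exp(\ep v)$ is a point of $T$ over
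$O[[\ep]]$, and $U_{t_\ep}$ extends to a continuous representation of
$\wh P_n$ over this ring. For $\gamma\in G'$ and $\ep\in\ell\Z_\ell$ we have
$t_\ep^{\chi(\gamma)}=t_{\chi_\ell(\gamma)\ep}$. Thus \eqref{cyc} gives
\[
\tr U_{t_\ep}(\varphi_\gamma(g))=\tr U_{t_{\chi_\ell(\gamma)\ep}}(g),
\qquad g\in\wh P_n .
\]
This holds for all $\ep\in\ell\Z_\ell$, so it is an identity of power series.
The coefficient of $\ep$ in $\tr U_{t_\ep}(g)$ is
$\sum_am_a\tr(c_a(g)\psi_a(g))$, for $g\in P_n$ by construction and for
$g\in\wh P_n$ by continuity. Comparing coefficients of $\ep$, we find
\[
\sum_a m_a\tr\Big(\big(\gamma^*c_a-\chi_\ell(\gamma)c_a\big)(g)\,
\psi_a(g)\Big)=0 .
\]
By Lemma \ref{trace}, $\gamma^*c_1-\chi_\ell(\gamma)c_1$ is a coboundary for
all $\gamma\in G'$. By Lemma \ref{weight}, $c_1$ is a coboundary. Therefore
$(Df)(x)=\tr(c_1(g_0)\psi_1(g_0))=0$, contrary to the choice of $x$. This
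proves Lemma \ref{key}. \qed

\section{Unitary representations of braid groups}\label{unitary}

\subsection{Explicit counterexamples}
Let $u\in\C^\times$, and let $V_u$ have a basis $e_k$ indexed by
$k\in\Z/6\Z$. Put $(b_0,\dots,b_5)=(0,-1,-1,0,1,1)$ and
\begin{equation}\label{six}
\sigma_1e_k=e_{k+1},\qquad \sigma_2e_k=u^{b_k}e_{k+1}.
\end{equation}
The braid relation amounts to $b_{k+1}=b_k+b_{k+2}$, which holds for all
$k$. So $V_u$ is a representation of $B_3$, and it is unitary if $|u|=1$.

\begin{theorem}\label{counter}
Statement \ref{BBquestion} is false for every $n\ge3$. More precisely, $B_n$
has uncountably many irreducible unitary representations which are not
Long--Moody representations. For $n=3,4$ they can be taken of dimension $6$.
\end{theorem}
\begin{proof}
Let $u$ have absolute value $1$ and not be an algebraic integer, for example
$u=(3+4\sqrt{-1})/5$. On $V_u$ we have $\sigma_1^6=1$, while
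$\sigma_1^{-1}\sigma_2$ is diagonal and has the eigenvalue $u$. By Theorem
\ref{main}, $V_u$ is not a Long--Moody representation.

The six pairs $(b_k,b_{k+1})$ are distinct, and $u$ is not a root of unity.
Hence the lines $\C e_k$ are the joint eigenspaces of $\sigma_1^{-1}\sigma_2$
and $\sigma_1^{-2}\sigma_2\sigma_1$. As $\sigma_1$ permutes them cyclically,
$V_u$ is irreducible. Letting $\sigma_3$ act as $\sigma_1$ extends $V_u$ to
$B_4$, and the same argument applies.

For general $n$, let $\Gamma\subset B_n$ consist of the braids whose
permutations preserve $\{1,2,3\}$. Forgetting the other strands makes $V_u$ a
$\Gamma$-module. Let $V$ be the induced representation of $B_n$, which is
unitary. Every conjugate of $\sigma_1^2$ lies in $\Gamma$, and its image in
$B_3$ is trivial or conjugate to $\sigma_1^2$. Thus $\sigma_1^6=1$ on $V$.
The braid $\sigma_1^{-1}\sigma_2$ has the eigenvalue $u$ on some irreducible
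summand of $V$, and by Theorem \ref{main} this summand is not a Long--Moody
representation.

There are uncountably many choices of $u$, and each representation arises
from only finitely many of them.
\end{proof}

\subsection{Generic representations of $B_3$}
The failure is not confined to monomial representations such as
\eqref{six}. The group $B_3$ maps onto $\langle a,b\mid a^2=b^3=1\rangle$ by
$\sigma_1\mapsto b^{-1}a$ and $\sigma_2\mapsto ab^{-1}$. For $k=2,3$, let
${\mathcal C}_k\subset U(d)$ be a conjugacy class of solutions of $g^k=1$ in
which the multiplicities of the $k$-th roots of unity differ by at most one.
Each point of ${\mathcal M}_d={\mathcal C}_2\times{\mathcal C}_3$ defines a
unitary representation of $B_3$ of dimension $d$. We give ${\mathcal M}_d$
the product of the invariant probability measures.

\begin{theorem}\label{generic}
For every $d\ge6$, the Long--Moody representations form a set of measure
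zero in ${\mathcal M}_d$.
\end{theorem}
\begin{proof}
The space ${\mathcal M}_d$ is a connected real analytic manifold of dimension
\[
\lfloor d^2/2\rfloor+\lfloor 2d^2/3\rfloor\ \ge\ \tfrac76(d^2-1).
\]
Choose finitely many braids whose traces determine a character of degree
$d$. The real and imaginary parts of these traces define an analytic map from
${\mathcal M}_d$ to a Euclidean space. Its fibres are the orbits of $U(d)$
under simultaneous conjugation, which have dimension at most $d^2-1$. Its
maximal rank is therefore at least $(d^2-1)/6$, which exceeds $d-1$ for
$d\ge6$. Hence some $d$ of its components are algebraically independent
functions. The zero set of a nonzero analytic function has measure zero, so
at almost every point the values of these $d$ components are algebraically
independent over $\Q$.

Now take a point of ${\mathcal M}_d$ which is a Long--Moody representation.
By Theorem \ref{main}, all traces are algebraic over
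$\Q(\lambda_1,\dots,\lambda_d)$. So are their real and imaginary parts,
because the complex conjugate of the trace of $g$ is the trace of $g^{-1}$.
Since $\lambda_1\cdots\lambda_d=\det(b^{-1}a)$ is a root of unity, this field
has transcendence degree at most $d-1$. The point thus lies in the set of
measure zero found above.
\end{proof}

\begin{remark}
The counting argument cannot work for $d\le5$. In those dimensions an
irreducible representation of $B_3$ is determined by the eigenvalues of
$\sigma_1$ up to finitely many possibilities \cite{TW}.
\end{remark}

\begin{remark}
The initial representations enter the proof only through Lemma
\ref{family}, so one may add to them any specialisations of cyclotomic
families. One may not add all characters of all finite index subgroups, since
$V_u$ is induced from such a character. We make no claim about the larger
class which these would generate.
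\end{remark}

\end{document}
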